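\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\rr}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Jones function test in Banach spaces]{The exact range of the Jones function test for rectifiable measures in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75; Secondary 46B09, 46B20}
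\keywords{rectifiable measures, doubling measures, Jones' beta numbers, martingale type and cotype}

\begin{document}

\begin{abstract}
A theorem of Naples uses a density-normalized Jones function to find the rectifiable part of a pointwise doubling measure on Hilbert space. We determine the exact range of this test among separable Banach spaces. Built from $s$-th powers of $L^p$ beta numbers, the test is valid if and only if the space is isomorphic to a Hilbert space, $s=2$, and $p\le2$. In every other Banach space we construct a rectifiable measure and a purely unrectifiable measure with comparable densities and comparable beta numbers at almost all points and all small scales. The two halves of the test extend further, and are governed by martingale cotype and martingale type. The necessary half needs no doubling hypothesis. In the sufficient half, the doubling ratios cannot be allowed to grow at any prescribed rate.
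\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
How much of the geometry of a measure can be read off from its distance to lines in small balls? We study this question for the following notion. Throughout, $X$ is a real separable Banach space of dimension at least $2$, balls are closed, and a \emph{measure} is a Borel measure that is finite on bounded sets.

\begin{definition}
A \emph{rectifiable curve} is a Lipschitz image of $[0,1]$. A measure is \emph{rectifiable} if it vanishes outside a countable union of rectifiable curves. It is \emph{purely unrectifiable} if it vanishes on every rectifiable curve.
\end{definition}

Each measure splits uniquely as $\mu=\mu_{\rm rect}+\mu_{\rm pu}$ into parts of these two kinds. Badger's identification problem \cite{B19} asks for a pointwise test that separates them. We do not assume $\mu\ll\calH^1$. Even a doubling measure on $\rr^n$ can be rectifiable and singular to $\calH^1$ \cite{GKS10}.

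The known tests descend from the traveling salesman theorem of Jones \cite{J90}, Okikiolu \cite{O92} and Schul \cite{S07}. Badger and Schul \cite{BS15,BS17} showed that in $\rr^n$ the rectifiable part of a pointwise doubling measure is the part where a density-normalized sum of squared beta numbers is finite. Naples \cite[Theorems A and B]{N20} stated the corresponding theorem in Hilbert space, and her work is our starting point. General measures can be treated in $\rr^n$ and in Carnot groups by using enlarged beta numbers together with the lower density \cite{BS17,BLZ23}. For the ordinary beta numbers, the dyadic form of the test fails without doubling \cite{MO18}, and $L^p$ beta numbers with $p>2$ do not give a necessary condition \cite{T19}.

Less is known in Banach spaces. Edelen, Naber and Valtorta \cite{ENV19} gave a sufficient condition for rectifiability, under density hypotheses that force $\mu\ll\calH^1$. For sets there is the following theorem of Badger and McCurdy, which we will use. Put
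\[\beta_E(x,r)=\inf_\ell\ \sup_{y\in E\cap B(x,r)}\frac{\dist(y,\ell)}{r},\]
where $\ell$ always denotes a line in $X$.

\begin{theorem}[\cite{BM1}; {\cite[Theorems 1.1 and 1.3]{BM2}}]\label{BM}
Let $E\subset X$ be bounded, let $A>1$, and let $(V_k)_{k\in\mathbb Z}$ be an increasing sequence of $2^{-k}$-separated subsets of $E$. Set
\[\Sigma=\sum_{k\in\mathbb Z}\sum_{v\in V_k}\beta_E(v,A2^{-k})^s\,2^{-k}.\]
\begin{enumerate}
\item If $X$ is uniformly convex of power type $s\ge2$ and $E$ lies in a rectifiable curve, then $\Sigma<\infty$.
\item If $X$ is uniformly smooth of power type $s\in(1,2]$, the sets $V_k$ are maximal, $A\ge240$, and $\Sigma<\infty$, then $E$ lies in a rectifiable curve.
\end{enumerate}
\end{theorem}

Badger and McCurdy also showed that these exponents are sharp in the spaces $\ell_q$. This leaves open whether some other non-Hilbert space admits matching exponents, and whether a different use of beta numbers could close the gap. We settle both questions for measures.

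\subsection{Preliminaries}
Let $0<p,s<\infty$.

\begin{definition}[Beta numbers and the Jones function]
For $x\in\spt\mu$ and $r>0$, set
\[\beta_p(\mu,x,r,\ell)=\left(\frac1{\mu(B(x,r))}\int_{B(x,r)}\Big(\frac{\dist(y,\ell)}r\Big)^pd\mu(y)\right)^{1/p}\]
and $\beta_p(\mu,x,r)=\inf_\ell\beta_p(\mu,x,r,\ell)\le1$. The \emph{density-normalized Jones function} is
\[J_{p,s}(\mu,x)=\int_0^1\beta_p(\mu,x,r)^s\,\frac{dr}{\mu(B(x,r))}.\]
\end{definition}

This is a Borel function, since countably many lines suffice in the infimum. We call $x\in\spt\mu$ a \emph{doubling point} if $\limsup_{r\downarrow0}\mu(B(x,2r))/\mu(B(x,r))<\infty$. We call $\mu$ \emph{pointwise doubling} if $\mu$-a.e.\ point is a doubling point. A compactly supported measure is \emph{Ahlfors regular} if $\mu(B(x,r))\approx r$ for $x\in\spt\mu$ and $0<r\le1$. We often use that
\begin{equation}\label{mono}
\beta_p(\mu,x,r,\ell)\lesssim\beta_p(\mu,x',r',\ell)
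\end{equation}
when $B(x,r)\subset B(x',r')$ and the two balls have comparable radii and comparable measures.

\begin{remark}[The choice of windows]
The function $J_{2,2}$ appears in \cite{MO18}. Naples uses instead $\hat J_2=\sum_B\beta_2(\mu,2B)^2\diam B\,\chi_B/\mu(B)$, summed over the balls $B=B(v,\lambda2^{-k})$ centered in $2^{-k}$-nets of a set carrying $\mu$. At doubling points of that set, \eqref{mono} shows that $\hat J_2<\infty$ implies $J_{2,2}<\infty$. So our sufficient condition contains hers. For a doubling measure, with nets in the support, the two functions are finite at the same points.

For pointwise doubling measures, the necessary half in \cite{N20} needs a restriction on the nets. Take $\mu=\sum2^{-i}\delta_{x_i}$ with $\{x_i\}$ dense in $\ell_2$, nets in $\spt\mu=\ell_2$, and $\lambda>2$. Each point lies in infinitely many balls of one generation, and their terms are bounded below. Thus $\hat J_2\equiv\infty$, although $\mu$ is rectifiable and pointwise doubling. Centered windows avoid this problem.
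\end{remark}

\begin{mainthm}[Exact range of the test]\label{A}
Let $0<p,s<\infty$. The identities
\[\mu_{\rm rect}=\mu\mres\{J_{p,s}(\mu,\cdot)<\infty\},\qquad\mu_{\rm pu}=\mu\mres\{J_{p,s}(\mu,\cdot)=\infty\}\]
hold for every pointwise doubling measure $\mu$ on $X$ if and only if $X$ is isomorphic to a Hilbert space, $s=2$, and $p\le2$.
\end{mainthm}

Outside Hilbert space the failure is not due to the particular formula for $J_{p,s}$.

\begin{mainthm}[Measures with matching beta numbers]\label{B}
The space $X$ is not isomorphic to a Hilbert space if and only if there are Ahlfors regular probability measures $\mu,\nu$ on $X$ and a function $b:(0,1]\to(0,\infty)$ such that
\begin{enumerate}
\item $\mu$ is rectifiable and $\nu$ is purely unrectifiable;
\item for every $0<p<\infty$, $\mu$-a.e.\ $x$, $\nu$-a.e.\ $y$, and all $r$ below a threshold depending on the points,
\[\beta_p(\mu,x,r)\approx_p b(r)\approx_p\beta_p(\nu,y,r).\]
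\end{enumerate}
\end{mainthm}

In such a space, no criterion can identify rectifiable measures if it sees the small-scale beta numbers and densities at a point only up to bounded factors. This excludes, for example, replacing $\beta^s$ by any doubling gauge of $\beta$.

Each half of the test survives in a larger class of spaces. A \emph{dyadic martingale} is a finite sequence $f_k=\sum_{j\le k}\epsilon_jw_j$, where the $\epsilon_j$ are independent uniform signs and $w_j\in X$ is a function of $\epsilon_1,\dots,\epsilon_{j-1}$. Write $f^*=\max_k\|f_k\|$ and $S(f)=(\sum_j\|w_j\|^s)^{1/s}$.

\begin{definition}
Let $1<s<\infty$. The space $X$ has \emph{martingale type $s$} if $\|f^*\|_{L^s}\le C\|S(f)\|_{L^s}$ for all dyadic martingales. It has \emph{martingale cotype $s$} if $\|S(f)\|_{L^s}\le C\|f^*\|_{L^s}$ for all dyadic martingales.
\end{definition}

Scalar martingales show that type forces $s\le2$ and cotype forces $s\ge2$. We use two classical results.

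\begin{theorem}[Pisier \cite{P75,P16}]\label{Pisier}
$X$ has martingale type $s$ (respectively, cotype $s$) if and only if it has an equivalent norm that is uniformly smooth (respectively, uniformly convex) of power type $s$.
\end{theorem}

\begin{theorem}[Kwapie\'n \cite{K72}]\label{Kw}
Let the $\gamma_i$ be independent uniform signs, or independent standard Gaussians. A Banach space is isomorphic to a Hilbert space if and only if $\mathbb E\|\sum\gamma_iz_i\|^2\approx\sum\|z_i\|^2$ uniformly over finite sequences $(z_i)$ in the space.
\end{theorem}

\begin{mainthm}[Necessary condition]\label{C}
For $0<p<\infty$ and $1<s<\infty$, the following are equivalent.
\begin{enumerate}
\item $X$ has martingale cotype $s$, and $p\le s$.
\item For every measure $\mu$ on $X$, doubling or not, $J_{p,s}(\mu,\cdot)$ is finite $\mu$-a.e.\ on every rectifiable curve.
\item $J_{p,s}(\mu,\cdot)$ is finite $\mu$-a.e.\ for every rectifiable pointwise doubling $\mu$.
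\end{enumerate}
\end{mainthm}

\begin{mainthm}[Sufficient condition]\label{D}
For $0<p<\infty$ and $1<s<\infty$, the following are equivalent.
\begin{enumerate}
\item $X$ has martingale type $s$.
\item For every measure $\mu$ on $X$, the set of all doubling points with $J_{p,s}(\mu,x)<\infty$ is contained in countably many rectifiable curves.
\item Every Ahlfors regular $\mu$ with $J_{p,s}(\mu,\cdot)<\infty$ $\mu$-a.e.\ is rectifiable.
\end{enumerate}
\end{mainthm}

No null set is discarded in Theorem \ref{D}(2). We do not treat $s\le1$ in that theorem. As an illustration, in $L^q[0,1]$ with $1<q<\infty$, the condition with exponent $s>1$ is necessary exactly when $s\ge\max\{p,q,2\}$, and sufficient exactly when $s\le\min\{q,2\}$.

Finally, we refine the example of Martikainen and Orponen \cite{MO18} to show that the doubling hypothesis in Theorems \ref{A} and \ref{D} cannot be replaced by a growth condition.

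\begin{mainthm}[Sharpness of the doubling hypothesis]\label{E}
Let $0<p,s<\infty$, and let $\omega(r)\to\infty$ as $r\downarrow0$. There is a purely unrectifiable probability measure $\mu$ on $X$ such that $J_{p,s}(\mu,\cdot)$ is bounded on $\spt\mu$, and $\mu(B(x,2r))\le\omega(r)\mu(B(x,r))$ for all $x\in\spt\mu$ and all small $r$.
\end{mainthm}

The next lemma is used several times. It is proved in the appendix.

\begin{lemma}\label{two}
Suppose that $y\ne y'$ both lie within distance $\delta$ of each of the lines $\ell,\ell'$, and that $\|z-y\|\le L\|y-y'\|$ with $L\ge1$. Then $\dist(z,\ell)\le\dist(z,\ell')+26L\delta$.
\end{lemma}

We fix $e_0\in X$ and $\phi\in X^*$ with $\|e_0\|=\|\phi\|=\phi(e_0)=1$, and put $Y=\ker\phi$. We also fix $y_0\in X$ with $\|y_0\|=\dist(y_0,\rr e_0)=1$.

\subsection{Outline}
Sections \ref{s:nec} and \ref{s:suf} contain the positive parts of Theorems \ref{C} and \ref{D}. In Section \ref{s:con} we turn a $Y$-valued martingale into an Ahlfors regular measure. This construction yields the converses and Theorem \ref{A} in Section \ref{s:proofs}, and Theorem \ref{B} in Section \ref{s:match}. Theorem \ref{E} is proved in Section \ref{s:ex}.

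\section{Necessary condition for rectifiability}\label{s:nec}

We need a fact that holds in every metric space; see \cite{BS15} and \cite[Remark 2.9]{BLZ23}.

\begin{lemma}\label{dens}
If $\Gamma$ is a rectifiable curve, then $\liminf_{r\downarrow0}\mu(B(x,r))/r>0$ for $\mu$-a.e.\ $x\in\Gamma$.
\end{lemma}

As in \cite{BS15,N20}, we compare the beta numbers of $\mu$ with those of the curve. In place of doubling, we use that the windows where the curve is flat have bounded overlap.

\begin{proposition}\label{nec}
Suppose that $X$ has martingale cotype $s$ and that $p\le s$. Let $\mu$ be a measure, $\Gamma$ a rectifiable curve, $\lambda>0$, and
\[E=\{x\in\Gamma:\mu(B(x,r))\ge\lambda r\text{ for }0<r\le1\}.\]
Then $\int_EJ_{p,s}(\mu,x)\,d\mu(x)<\infty$.
\end{proposition}

\begin{proof}
Choose nested maximal $2^{-k}$-separated sets $V_k\subset\Gamma$, and put $\gamma_{k,v}=\beta_\Gamma(v,10\cdot2^{-k})$. Theorem \ref{BM}(1) allows arbitrary $A$ and nonmaximal $V_k$, so its conclusion persists under an equivalent norm after a shift of the index $k$. By Theorem \ref{Pisier},
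\begin{equation}\label{curve}
\sum_k\sum_{v\in V_k}\gamma_{k,v}^s2^{-k}<\infty.
\end{equation}

Fix $k\ge2$ and $v\in V_k$, and let $P=E\cap B(v,2^{-k})$. For $x\in P$ and $2^{1-k}\le r\le2^{2-k}$ we have $P\subset B(x,r)\subset B(v,5\cdot2^{-k})$. In particular,
\begin{equation}\label{weight}
\int_P\int_{2^{1-k}}^{2^{2-k}}\frac{dr}{\mu(B(x,r))}\,d\mu(x)\le2^{1-k}.
\end{equation}
If $y\in B(x,r)$, then a nearest point of $\Gamma$ to $y$ lies in $B(v,9\cdot2^{-k})$. Since $\beta_p\le\beta_s$ and $\mu(B(x,r))\ge\lambda r$, it follows that
\begin{equation}\label{split}
\beta_p(\mu,x,r)^s\lesssim\gamma_{k,v}^s+\frac{2^k}\lambda\int_{B(v,5\cdot2^{-k})}\big(2^k\dist(y,\Gamma)\big)^sd\mu(y).
\end{equation}

Call $v$ \emph{flat} if $\gamma_{k,v}<1/40$. If $v$ is not flat, then $\beta_p(\mu,x,r)\le1\le40\gamma_{k,v}$, so \eqref{split} holds without its last term. If $v$ is flat, then $V_k\cap B(v,10\cdot2^{-k})$ lies within $2^{-k}/4$ of a line. The nearest points on that line are $2^{-k}/2$-separated and lie in a segment of length $21\cdot2^{-k}$, so there are at most $43$ of them. Hence the balls $B(v,5\cdot2^{-k})$ with $v\in V_k$ flat have overlap at most $43$.

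Now sum over $k$ and $v$, using \eqref{weight} and \eqref{split}:
\[\int_EJ_{p,s}\,d\mu\lesssim\sum_{k,v}\gamma_{k,v}^s2^{-k}+\frac1\lambda\int\sum_{k\ge2}\big(2^k\dist(y,\Gamma)\big)^s\chi_{\{\dist(y,\Gamma)\le5\cdot2^{-k}\}}\,d\mu(y).\]
The first term is finite by \eqref{curve}. The last sum is geometric, so the second term is at most $C\lambda^{-1}\mu(\{0<\dist(\cdot,\Gamma)\le2\})<\infty$.
\end{proof}

The restriction on $p$ cannot be dropped; compare \cite{T19} for $s=2$.

\begin{lemma}\label{pbig}
If $p>s$, then there is a rectifiable pointwise doubling measure $\mu$ on $X$ with $J_{p,s}(\mu,\cdot)=\infty$ on a set of positive measure.
\end{lemma}

\begin{proof}
Let
\[\mu=\calH^1\mres[0,1]e_0+\sum_{k\ge1}k^{-p/s}2^{-k}\sum_{i=0}^{2^k}\delta_{2^{-k}(ie_0+y_0)}.\]
This measure is finite and rectifiable. For $x$ on the segment, $\mu(B(x,r))\approx r$ when $r\le1$. Atoms are doubling points, so $\mu$ is pointwise doubling.

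Let $k\ge3$, $x\in2^{-k}[i,i+1]e_0$ with $0\le i<2^k$, and $4\cdot2^{-k}\le r\le8\cdot2^{-k}$. Apply Lemma \ref{two} with $\ell=\rr e_0$ and $z=2^{-k}(ie_0+y_0)$. It shows that any line $\ell'$ stays at distance $\gtrsim2^{-k}$ from $z$, or from the whole first third of $2^{-k}[i,i+1]e_0$, or from the whole last third. Each of these sets lies in $B(x,r)$ and has measure $\gtrsim k^{-p/s}2^{-k}$. Thus $\beta_p(\mu,x,r)^s\gtrsim1/k$, and $J_{p,s}(\mu,x)=\infty$.
\end{proof}

\section{Sufficient condition for rectifiability}\label{s:suf}

For Ahlfors regular sets, uniform beta numbers are bounded by geometric series of averaged ones \cite{DS91}. We prove a version that needs doubling only at one point. Constants in this section depend on $p$, $s$ and $D$.

\begin{lemma}\label{point}
Suppose that $\mu(\{z\})=0$ and
\begin{equation}\label{doub}
0<\mu(B(z,2r))\le D\mu(B(z,r))\quad\text{for }0<r\le1.
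\end{equation}
Then for every $k\ge0$ and every line $\ell$,
\[\dist(z,\ell)\lesssim2^{-k}\beta_p(\mu,z,2^{-k},\ell)+\sum_{j>k}2^{-j}\beta_p(\mu,z,2^{-j}).\]
\end{lemma}

\begin{proof}
Write $B_j=B(z,2^{-j})$. Put $j_0=k$, and let $j_{i+1}$ be the least $j$ with $\mu(B_j)\le\mu(B_{j_i})/2$. It exists because $z$ is not an atom. Minimality and \eqref{doub} give $\mu(B_{j_{i+1}})\ge\mu(B_{j_i})/(2D)$.

Fix $\tau>0$. Let $\ell_0=\ell$. For $i\ge1$ choose $\ell_i$ with $\beta_p(\mu,z,2^{-j_i},\ell_i)\le\beta_p(\mu,z,2^{-j_i})+\tau$. For $i\ge0$ put $d_i=2^{-j_i}\beta_p(\mu,z,2^{-j_i},\ell_i)$.

Let $i\ge1$. The sets $B_{j_{i+1}+1}$ and $B_{j_i}\setminus B_{j_{i+1}}$ lie in $B_{j_i}\subset B_{j_{i-1}}$, and both have measure $\gtrsim\mu(B_{j_{i-1}})$. On each of them, the average of $\dist(\cdot,\ell_{i-1})^p+\dist(\cdot,\ell_i)^p$ is therefore $\lesssim d_{i-1}^p+d_i^p$. So we can pick $y$ in the first set and $y'$ in the second, both within $C(d_{i-1}+d_i)$ of both lines. Since $\|z-y\|\le\|y-y'\|$, Lemma \ref{two} gives
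\[\dist(z,\ell_{i-1})\le\dist(z,\ell_i)+C(d_{i-1}+d_i).\]
Also $\dist(z,\ell_i)\le2^{-j_i}+d_i\to0$. Sum over $i$ and let $\tau\downarrow0$.
\end{proof}

\begin{proposition}\label{suf}
Let $X$ be uniformly smooth of power type $s\in(1,2]$. Suppose that $\diam E<2^{-12}$, and that each $z\in E$ satisfies $\mu(\{z\})=0$, \eqref{doub}, and $J_{p,s}(\mu,z)\le N$. Then $E$ lies in a rectifiable curve.
\end{proposition}

\begin{proof}
Let $A=240$, and choose nested maximal $2^{-k}$-separated sets $V_k\subset E$. We verify the hypothesis of Theorem \ref{BM}(2). For $k<12$, the set $V_k$ is a single point $v$ and $\beta_E(v,A2^{-k})\le2^k$. These terms are summable because $s>1$. From now on $k\ge12$. For $v\in V_k$ put
\[\alpha_{k,v}=\beta_p(\mu,v,2A2^{-k}),\qquad Q_{k,v}=B(v,2^{-k}/3).\]
For fixed $k$ the balls $Q_{k,v}$ are disjoint.

\emph{Step 1: the averaged numbers are summable.} If $x\in B(v,2^{-k})$ and $3A2^{-k}\le r\le4A2^{-k}$, then $B(v,2A2^{-k})\subset B(x,r)\subset B(v,5A2^{-k})$. By \eqref{doub} at $v$ and \eqref{mono},
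\begin{equation}\label{one}
\frac{\alpha_{k,v}^s2^{-k}}{\mu(Q_{k,v})}\lesssim\int_{3A2^{-k}}^{4A2^{-k}}\beta_p(\mu,x,r)^s\frac{dr}{\mu(B(x,r))}.
\end{equation}
Fix $y\in X$, and take finitely many pairs $(k,v)$ with $y\in Q_{k,v}$. They have distinct values of $k$. Let $x\in E$ be the center belonging to the largest $k$. Then \eqref{one} applies to all the pairs with this same $x$, and the ranges of integration are disjoint. Hence
\[\sum_{k,v}\frac{\alpha_{k,v}^s2^{-k}}{\mu(Q_{k,v})}\chi_{Q_{k,v}}(y)\lesssim N\quad\text{for every }y\in X.\]
Integrating over the $1$-neighborhood of $E$, we find that $\Sigma_0:=\sum_{k,v}\alpha_{k,v}^s2^{-k}$ is finite.

\emph{Step 2: the uniform numbers are summable.} Let $v\in V_k$ and $z\in E\cap B(v,A2^{-k})$. For $j>k$, choose $u\in V_j$ with $\|u-z\|<2^{-j}$. Then $u\in B(v,2A2^{-k})$. By \eqref{doub} at $z$ and \eqref{mono},
\[\beta_p(\mu,z,2^{-k},\ell)\lesssim\beta_p(\mu,v,2A2^{-k},\ell)\quad\text{and}\quad\beta_p(\mu,z,2^{-j})\lesssim\alpha_{j,u}.\]
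Apply Lemma \ref{point}, take the supremum over $z$, and then take the infimum over $\ell$:
\[\beta_E(v,A2^{-k})\lesssim\sum_{n\ge0}2^{-n}\Big(\sum_{u\in V_{k+n}\cap B(v,2A2^{-k})}\alpha_{k+n,u}^s\Big)^{1/s}.\]
A given $u$ occurs for only boundedly many $v\in V_k$. Indeed, the corresponding balls $Q_{k,v}$ are disjoint subsets of $B(u,3A2^{-k})$, and each has measure comparable to that of this ball. Minkowski's inequality now gives
\[\Big(\sum_{k\ge12}\sum_{v\in V_k}\beta_E(v,A2^{-k})^s2^{-k}\Big)^{1/s}\lesssim\sum_{n\ge0}2^{-n}2^{n/s}\,\Sigma_0^{1/s}<\infty.\qedhere\]
\end{proof}

\section{Building measures from martingales}\label{s:con}

Integrating a bounded martingale gives a Lipschitz graph. We also need unbounded martingales, and we need the resulting measure to remain Ahlfors regular. To arrange this, whenever an edge of the graph becomes steep we shorten it and restart the construction in the direction of that edge. Restarting uses the following lemma, which is proved in the appendix.

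\begin{lemma}\label{iso}
For each unit vector $e\in X$ there is an isomorphism $T:X\to X$ with $Te_0=e$ and $\|T\|,\|T^{-1}\|\le7$.
\end{lemma}

Let $M$ be a multiple of $8$. The intervals of \emph{generation} $k\ge0$ are the intervals $[iM^{-k},(i+1)M^{-k})\subset[0,1)$. Let $I_k(t)$ be the one containing $t$, and let $c_I$ be the center of $I$. For an $M$-adic rational $q\in(0,1)$, let $I^*(q)$ be the smallest such interval with $q$ in its interior.

Let $h_I$ equal $1$ on the second quarter of $I$, $-1$ on the third quarter, and $0$ elsewhere, and put $\Lambda_I(t)=\int_0^th_I$. This choice keeps corners from accumulating, in the spirit of Kahane's construction \cite{Ka69}. With respect to Lebesgue measure, the functions $\xi_k(t)=h_{I_k(t)}(t)$ are independent. They take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.

Given an \emph{array} of vectors $v_I\in Y$, one for each interval, define
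\[F_k(t)=\sum_{j<k}\xi_j(t)v_{I_j(t)},\qquad\kappa(I)=\sup_{u\in I}\sum_{j\ge k}M^{k-j}\|v_{I_j(u)}\|\quad(I\text{ of generation }k).\]

\begin{proposition}\label{con}
Let $\eta=10^{-3}$. There is an absolute choice of $M\ge2^{15}$ with the following property. For every array with $\|v_I\|\le\eta$ there is a Borel map $\Phi:[0,1)\to X$ such that the image $\mu$ of Lebesgue measure under $\Phi$ satisfies (i)--(iv), with constants depending only on $p$.
\begin{enumerate}
\item[(i)] $\mu$ is Ahlfors regular.
\item[(ii)] If $F_k$ converges a.e., then $\mu$ is rectifiable. If $F_k$ is unbounded a.e., then $\mu$ is purely unrectifiable.
\item[(iii)] If $M^{-k-1}\le57r<M^{-k}$, then
\[\beta_p(\mu,\Phi(t),r)\lesssim\sum_{I'}\kappa(I')+\sum_q\|v_{I^*(q)}\|.\]
Here $I'$ ranges over $I_k(t)$ and its neighbors of generation $k$, and $q$ ranges over the endpoints of $I_k(t)$ in $(0,1)$.
\item[(iv)] Let $I=I_k(t)$ with $k\ge2$, and suppose that $\kappa(K)\le4\|v_I\|$ for each child $K$ of $I$. If $211M^{-k}\le r\le211M^{1-k}$, then $\beta_p(\mu,\Phi(t),r)\gtrsim\|v_I\|$.
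\end{enumerate}
\end{proposition}

\subsection{Description of the map}
We designate certain intervals $R$ as \emph{tops}. Each top comes with an isomorphism $T_R$ from Lemma \ref{iso}. We write $R(I)$ for the smallest top containing $I$. Each interval $I$ receives an affine map $a_I:\bar I\to X$ with derivative $T_{R(I)}(e_0+g_I)$, where $g_I\in Y$ and $\|g_I\|\le29$.

To begin, $[0,1)$ is a top, with $T$ the identity, $g=0$, and $a(t)=te_0$. Suppose that $I$ has been treated, and let $R=R(I)$. Put
\[P_I=a_I+\Lambda_I\,T_Rv_I.\]
On a child $K$ of $I$, the map $P_I$ is affine with derivative $w=T_R(e_0+g)$, where $g=g_I+h_I(c_K)v_I$. Note that $\|w\|\le217$.
\begin{itemize}
\item If $\|g\|\le29$, then $K$ is not a top. Put $a_K=P_I|_{\bar K}$ and $g_K=g$.
\item If $\|g\|>29$, then $K$ is a top. In this case $\|w\|\ge4$. Put $g_K=0$ and
\[a_K(t)=P_I(c_K)+(t-c_K)\,w/\|w\|,\]
and choose $T_K$ with $T_Ke_0=w/\|w\|$.
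\end{itemize}

In both cases $a_K(\bar K)\subset P_I(\bar K)$ and $\|a_K-P_I\|\le108|K|$ on $K$. Moreover, $\|P_I-a_I\|\le2\|v_I\||I|$. Hence $\Phi(t)=\lim_ka_{I_k(t)}(t)$ exists. Summing these bounds, we find for $u\in I$ that
\begin{equation}\label{close}
\|\Phi(u)-a_I(u)\|\le\frac{|I|}{56},\qquad\dist(\Phi(u),a_I(\bar I))\le2\kappa(I)|I|.
\end{equation}
In particular, $\diam\Phi(I)\le211|I|$.

\subsection{Separation}
Fix a top $R$. Its \emph{successors} are the maximal tops strictly inside it. Let $N_R$ be the set of points of $R$ that lie in no successor. The affine function
\[\psi(x)=c_R+\phi\big(T_R^{-1}(x-a_R(c_R))\big)\]
is $7$-Lipschitz. Since $\phi(v_I)=0$, induction gives $\psi(P_I(t))=t$ on $\bar I$ whenever $R(I)=R$. Thus $\psi(\Phi(t))=t$ for $t\in N_R$.

If $t$ lies in a successor $K$, then $\psi(a_K(t))=c_K+(t-c_K)/\|w\|$ is within $|K|/8$ of $c_K$. By \eqref{close}, $\psi(\Phi(t))$ is within $|K|/4$ of $c_K$.

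Given $t\ne u$, apply this to the smallest top $R$ containing both. Let $K_t$ be the successor containing $t$, or $K_t=\{t\}$ if $t\in N_R$, and define $K_u$ likewise. These sets are disjoint, so
\[7\|\Phi(t)-\Phi(u)\|\ge\dist(K_t,K_u)+\tfrac14(|K_t|+|K_u|).\]
Consequently,
\begin{align}
\|\Phi(t)-\Phi(u)\|&\ge|t-u|/28&&\text{for all }t,u,\label{sep1}\\
\|\Phi(t)-\Phi(u)\|&\ge|K|/28&&\text{if $K$ is a top, $t\in K$, and $u\notin K$}.\label{sep2}
\end{align}
Part (i) follows from \eqref{sep1} and the bound $\diam\Phi(I)\le211|I|$.

\subsection{Rectifiability}
If $I$ and $R(I)$ have generations $k$ and $j$, then $g_I=F_k-F_j$ on $I$. Therefore $t$ lies in finitely many tops if $F_k(t)$ converges, and in infinitely many tops if $F_k(t)$ is unbounded.

A point that lies in finitely many tops belongs to some $N_R$. On $N_R$, the map $\Phi$ agrees with $a_R+\sum_{R(I)=R}\Lambda_IT_Rv_I$. The partial sums of this series by generations are continuous and piecewise affine on $\bar R$, with derivatives of norm at most $217$. So $\Phi(N_R)$ lies in a rectifiable curve. This proves the first claim in (ii).

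For the second claim, associate to each top $K$ the shell
\[U_K=\{x:|K|/120<\dist(x,\Phi(K))<|K|/60\}.\]
Shells of disjoint tops are disjoint by \eqref{sep2}. Shells of strictly nested tops are disjoint because $M>2$.

Let $\Gamma$ be a rectifiable curve with $\diam\Gamma>0$. If $\Gamma$ meets $\Phi(K)$ and $212|K|<\diam\Gamma$, then $\Gamma$ crosses $U_K$, so $\calH^1(\Gamma\cap U_K)\ge|K|/120$. The lengths of the tops $K$ with $\Gamma\cap\Phi(K)\ne\emptyset$ therefore have a finite sum. By the Borel--Cantelli lemma, a.e.\ $t\in\Phi^{-1}(\Gamma)$ lies in finitely many tops. If $F_k$ is unbounded a.e., this forces $\mu(\Gamma)=0$. Since $\mu$ has no atoms, (ii) follows.

\subsection{Beta number estimates}
We first prove (iii). Let $I=I_k(t)$ and $B=B(\Phi(t),r)$. By \eqref{sep1}, $\Phi^{-1}(B)$ lies in the union of $I$ and one neighbor $I'$. If it lies in $I$, then (iii) follows from \eqref{close}.

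Otherwise, \eqref{sep2} shows that no top contains exactly one of $I$ and $I'$. Let $q$ be their common endpoint and $I^*=I^*(q)$. No interval $K$ with $I\subset K\subsetneq I^*$ is a top. If also $K\ne I$, then $q$ is an endpoint of $K$, so $\Lambda_K$ vanishes on $I$. Hence $a_I=P_{I^*}$ on $\bar I$. In the same way, $a_{I'}=P_{I^*}$ on $\bar I'$.

Both segments $a_I(\bar I)$ and $a_{I'}(\bar I')$ thus lie within $7\|v_{I^*}\|M^{-k}$ of the line through $P_{I^*}(q)$ parallel to $a_{I^*}(\bar I^*)$. Together with \eqref{close}, this proves (iii).

We turn to (iv). Let $W_1$ and $W_3$ be the first and last quarters of $I$, and let $W_2=[c_I-|I|/8,c_I+|I|/8)$. Each is a union of children of $I$. Take $u_i\in\overline{W_i}$. The points $P_I(u_1)$ and $P_I(u_3)$ lie on the line $\ell$ containing $a_I(\bar I)$, at least $|I|/14$ apart.

For real $\theta$ we have $\|v_I-\theta(e_0+g_I)\|\ge|\theta|$, as we see by applying $\phi$. Hence $\|v_I\|\le31\|v_I-\theta(e_0+g_I)\|$. Since $\Lambda_I(u_2)\ge|I|/8$, it follows that
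\[\dist(P_I(u_2),\ell)\ge\frac{\|v_I\||I|}{8\cdot7\cdot31}.\]
Also $\|P_I(u_2)-P_I(u_1)\|\le217|I|$. By Lemma \ref{two}, there is an absolute $c_0>0$, independent of $M$, such that every line $\ell'$ satisfies
\[\max_i\dist(P_I(u_i),\ell')\ge c_0\|v_I\||I|.\]
The $u_i$ were arbitrary. So for each $\ell'$, one entire set $P_I(\overline{W_i})$ lies at least this far from $\ell'$.

By \eqref{close} for the children of $I$, the set $\Phi(W_i)$ lies within $8\|v_I\||I|/M$ of $P_I(\overline{W_i})$. We now fix $M\ge\max\{2^{15},16/c_0\}$. Then $\Phi(W_i)$ stays at distance at least $c_0\|v_I\||I|/2$ from $\ell'$. As $|W_i|=|I|/4$ and $\Phi(I)\subset B(\Phi(t),r)$, part (iv) follows. This completes the proof of Proposition \ref{con}.

\begin{corollary}\label{int}
For $s>1$, the measure in Proposition \ref{con} satisfies
\[\int J_{p,s}(\mu,x)\,d\mu(x)\lesssim_{p,s}1+\sum_I|I|\,\|v_I\|^s.\]
\end{corollary}

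\begin{proof}
Let $\Sigma_1=\sum_I|I|\|v_I\|^s$. By (i) and (iii), the integral is at most a constant times
\[1+\sum_I|I|\kappa(I)^s+\sum_k\ \sum_{q\in M^{-k}\mathbb Z\cap(0,1)}M^{-k}\|v_{I^*(q)}\|^s.\]
An interval of generation $j$ equals $I^*(q)$ for $M-1$ points $q$, and these points occur only for $k>j$. So the last sum equals $\Sigma_1$.

Next, $\kappa(I)\le\sum_{n\ge0}M^{-n}(\sum_K\|v_K\|^s)^{1/s}$, where $K$ ranges over the descendants of $I$ that are $n$ generations below it. By Minkowski's inequality,
\[\Big(\sum_I|I|\kappa(I)^s\Big)^{1/s}\le\sum_{n\ge0}M^{-n+n/s}\,\Sigma_1^{1/s}\lesssim\Sigma_1^{1/s}.\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{C} and \ref{D}}\label{s:proofs}

The space $X$ embeds in $Y\oplus Y$. So if $X$ fails martingale type or cotype $s$, then so does $Y$. The next lemma is an instance of Burkholder's good-$\lambda$ method \cite{Bu73}, and its proof is in the appendix.

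\begin{lemma}\label{good}
Let $(U,W)$ be either $(f^*,S(f))$ or $(S(f),f^*)$. Suppose that no inequality $\|U\|_{L^s}\le C\|W\|_{L^s}$ holds for all dyadic martingales in $Y$. Then for every $\delta>0$ there is a dyadic martingale in $Y$ with $W\le\delta$ everywhere and $\mathbb P(U>1)>1/2$.
\end{lemma}

\begin{lemma}\label{arr}
Let $1<s<\infty$.
\begin{enumerate}
\item If $X$ fails martingale type $s$, then there is an array with $\|v_I\|\le\eta$ such that $\sum_I|I|\|v_I\|^s<\infty$ and $F_k$ is unbounded a.e.
\item If $X$ fails martingale cotype $s$, then there is an array with $\|v_I\|\le\eta$ such that $F_k$ converges everywhere, $\sum_k\|v_{I_k(t)}\|^s=\infty$ a.e., and $\kappa(K)\le\|v_I\|$ whenever $v_I\ne0$ and $K$ is a child of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first explain how to run a dyadic martingale $f=\sum_{j\le n}\epsilon_jw_j$ on a finite set of reserved generations. At the first reserved generation, put $v_I=w_1$. At a reserved generation $k$, if $\xi_k=\pm1$, record this value as the next sign and pass to the next vector $w_j$. If $\xi_k=0$, keep the current vector. Once $n$ signs have been recorded, use the vector $0$.

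The vector used at generation $k$ depends only on $I_k(t)$. The recorded signs are independent, uniform, and independent of the times at which they occur. Each $w_j$ is used at most twice on average, so the run contributes at most $2\,\mathbb ES(f)^s$ to $\sum_I|I|\|v_I\|^s$. We reserve enough generations for the run to finish with probability at least $1/2$.

We run martingales $f^{(1)},f^{(2)},\dots$ on successive sets of reserved generations, and put $v_I=0$ at all other generations. Different runs are independent.

For (1), use Lemma \ref{good} and scaling to choose $f^{(i)}$ with $S(f^{(i)})\le2^{-i}\eta$ and $\mathbb P((f^{(i)})^*>i)>1/2$. Then $\sum_I|I|\|v_I\|^s<\infty$. With probability at least $1/4$, the sequence $F_k$ moves by more than $i$ during run $i$. By the second Borel--Cantelli lemma, $F_k$ is unbounded a.e.

For (2), choose $f^{(i)}$ with $(f^{(i)})^*\le2^{-i}\eta$ and $\mathbb P(S(f^{(i)})>1)>1/2$. The steps have norm at most $\eta$, and $F_k$ converges everywhere. With probability at least $1/4$, run $i$ adds at least $1$ to $\sum_k\|v_{I_k(t)}\|^s$. So this series diverges a.e.

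Finally, suppose that $I$ belongs to a reserved generation and that the next one comes $n$ generations later. Then $\kappa(K)\le2\eta M^{1-n}$ for the children $K$ of $I$. Each generation uses finitely many vectors. Spacing the reserved generations far enough apart therefore gives the last property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{dens}, the sets $E$ in Proposition \ref{nec} with $\lambda=1/n$ exhaust $\mu$-almost all of $\Gamma$. Thus (1) implies (2). Clearly (2) implies (3).

Assume (3). Lemma \ref{pbig} gives $p\le s$. If $X$ failed martingale cotype $s$, we could apply Proposition \ref{con} to the array of Lemma \ref{arr}(2). The resulting measure is Ahlfors regular and rectifiable. By (iv),
\[J_{p,s}(\mu,\Phi(t))\gtrsim\sum_{k\ge2}\|v_{I_k(t)}\|^s=\infty\quad\text{for a.e.\ }t.\]
This contradicts (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
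Assume (1). An equivalent norm has the same doubling points. By \eqref{mono}, the change of norm does not affect the finiteness of $J_{p,s}$ at those points. By Theorem \ref{Pisier}, we may therefore assume that $X$ is uniformly smooth of power type $s$.

Every doubling point satisfies \eqref{doub} for some $D$. Apart from countably many atoms, the set in (2) is thus a countable union of sets to which Proposition \ref{suf} applies. This proves (2), and (2) implies (3).

If (1) fails, apply Proposition \ref{con} and Corollary \ref{int} to the array of Lemma \ref{arr}(1). We obtain a purely unrectifiable Ahlfors regular probability measure with $J_{p,s}\in L^1(\mu)$. So (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $X$ is isomorphic to a Hilbert space, $s=2$, and $p\le2$. Then $X$ has martingale type $2$ and cotype $2$. Let $\mu$ be pointwise doubling. By Theorem \ref{D}, $\mu\mres\{J_{p,2}<\infty\}$ is rectifiable. By Theorem \ref{C}, $\mu\mres\{J_{p,2}=\infty\}$ is purely unrectifiable. The identities follow from uniqueness of the decomposition.

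Conversely, suppose that the identities hold. If $s\le1$, then $J_{p,3/2}\le J_{p,s}$, and Theorem \ref{C} would give martingale cotype $3/2$. This is impossible, so $s>1$. By Theorems \ref{C} and \ref{D}, $X$ has martingale type $s$ and cotype $s$, and $p\le s$. Hence $s=2$. Apply both martingale inequalities with constant vectors $w_j$, and use Doob's inequality. Theorem \ref{Kw} then shows that $X$ is isomorphic to a Hilbert space.
\end{proof}

\section{Measures with matching beta numbers}\label{s:match}

We now look for two arrays with the same slowly varying norms, one giving a convergent martingale and the other an unbounded one.

\begin{lemma}\label{seq}
Suppose that $X$ is not isomorphic to a Hilbert space. There are numbers $0<b_k\le\eta$ and vectors $z_k^-,z_k^+\in Y$ of norm $b_k$, for $k\ge0$, such that
\begin{enumerate}
\item $b_k$ is constant on each block $2^j\le k+1<2^{j+1}$, and changes by a factor in $[1/4,2]$ from one block to the next;
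\item $\sum\xi_kz_k^-$ converges a.e., while the partial sums of $\sum\xi_kz_k^+$ are unbounded a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_j^-$ and $m_j^+$ be the infimum and the supremum of $\|\sum_{i=1}^{2^j}\xi_iu_i\|_{L^2}$ over unit vectors $u_i\in Y$. Jensen's inequality and the triangle inequality give $2^{-1/2}\le m_j^-\le m_{j+1}^-\le2m_j^-$. Taking all $u_i$ equal gives $m_j^-\le(2^j/2)^{1/2}\le m_j^+$.

We claim that $m_j^+/m_j^-$ is unbounded. We use the standard reduction to vectors of equal norm; see \cite{Ja78}. Suppose that the ratio is at most $L$. Then for $n=2^j$, every sum $(2/n)^{1/2}\sum_{i\le n}\xi_iu_i$ has $L^2$ norm in $[1/L,L]$. Let $z_1,\dots,z_m\in Y$ be nonzero, with $\sum\|z_i\|^2=1$. Use the unit vector $z_i/\|z_i\|$ exactly $n_i$ times, where $\sum n_i=n$ and $n_i/n\to\|z_i\|^2$.

By the central limit theorem, the normalized sums converge in law to the Gaussian sum $\sum\gamma_iz_i$. Their fourth moments are bounded, so $\|\sum\gamma_iz_i\|_{L^2}\in[1/L,L]$. By Theorem \ref{Kw}, $Y$ is isomorphic to a Hilbert space. Then so is $X$, and the claim follows.

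Choose $j_1<j_2<\cdots$ with $m_{j_i}^+\ge4^im_{j_i}^-$, and put
\[\delta_j=\sum_{i\ge1}2^{-i-|j-j_i|},\qquad b_k=\frac{\eta\delta_j}{2m_j^-}\quad\text{for }2^j\le k+1<2^{j+1}.\]
Then $\delta_j\le1$, $\sum\delta_j\le3$, and $\delta_{j+1}/\delta_j\in[1/2,2]$. This gives $b_k\le\eta$ and (1).

On block $j$, let $z_k^\pm=b_ku_k^\pm$, where the unit vectors $u_k^\pm$ attain $m_j^\pm$ up to a factor of $2$. The sum of $\xi_kz_k^-$ over block $j$ has $L^2$ norm at most $\eta\delta_j$. By Doob's inequality, the maxima of the partial sums within the blocks are summable in $L^2$. Hence $\sum\xi_kz_k^-$ converges a.e.

The sum of $\xi_kz_k^+$ over block $j_i$ has $L^2$ norm at least $2^{i-2}\eta$. Each $\xi_k$ is distributed as the average of two independent signs. Kahane's inequality \cite[Theorem 4.7]{LT91} therefore bounds the $L^4$ norm of this sum by an absolute multiple of its $L^2$ norm. By the Paley--Zygmund inequality, the sum has norm at least $2^{i-3}\eta$ with probability bounded below. The blocks are independent, so this happens for infinitely many $i$ almost surely.
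\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $X$ is not isomorphic to a Hilbert space. Apply Proposition \ref{con} twice, with $v_I=z_k^-$ and with $v_I=z_k^+$ for $I$ of generation $k$. This gives Ahlfors regular probability measures $\mu$ and $\nu$, of which $\mu$ is rectifiable and $\nu$ is purely unrectifiable. Define $b(r)=b_k$ for $M^{-k-1}<r\le M^{-k}$. The following estimates apply to both measures.

Since $b_{k+1}\le2b_k$, an interval $I$ of generation $k$ has $\kappa(I)\le2b_k$, and its children $K$ have $\kappa(K)\le4b_k$. By (iv) and Lemma \ref{seq}(1), the beta number at $\Phi(t)$ and radius $r$ is $\gtrsim b(r)$ for all small $r$.

For the upper bound, the Borel--Cantelli lemma gives, for a.e.\ $t$, a constant $c_t>0$ such that $\dist(t,M^{-j}\mathbb Z)\ge c_tM^{-2j}$ for all $j\ge0$. Let $q\in(0,1)$ be an endpoint of $I_k(t)$, and let $k^*<k$ be the generation of $I^*(q)$. Then $q\in M^{-k^*-1}\mathbb Z$ and $|t-q|\le M^{-k}$. For large $k$ this forces $k^*+1\ge(k+1)/4$, so $\|v_{I^*(q)}\|=b_{k^*}\le16b_k$. By (iii), the beta number is $\lesssim b(r)$ for all small $r$.

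Conversely, suppose that $X$ is isomorphic to a Hilbert space and that such $\mu$ and $\nu$ exist. By Theorem \ref{A}, $J_{2,2}(\mu,\cdot)$ is finite $\mu$-a.e. Property (2) and Ahlfors regularity then make $J_{2,2}(\nu,\cdot)$ finite $\nu$-a.e. So $\nu$ is rectifiable, which is a contradiction.
\end{proof}

\section{An example with slowly growing doubling ratios}\label{s:ex}

We prove Theorem \ref{E}. The building block, many light rows above one heavy row, is due to Martikainen and Orponen \cite{MO18}. The point here is that the scales at which it fails to be doubling can be made arbitrarily small.

\begin{lemma}\label{block}
There is an absolute constant $C_1$ with the following property. For all $m,\varepsilon,\rho>0$ there is a finitely supported measure $\nu$ of mass $m$ in $B(0,\rho)$ such that
\begin{enumerate}
\item $J_{p,s}(\nu,a)\le\varepsilon$ at each atom $a$;
\item $\nu(B(a,3r))\le\max\{C_1,\omega(r)\}\,\nu(B(a,r/2))$ for each atom $a$ and $0<r\le1$;
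\item half of the mass lies on atoms $a$, called \emph{light}, for which $\nu(B(a,2r_a))\le C_1\varepsilon r_a$. Here $r_a\le\rho$, and $r_a$ is at least the least distance between atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose a large integer $N$, then a small $h>0$, and then a large integer $n$. Put
\[L=\frac m{\varepsilon N},\qquad h_0=0,\qquad h_j=hN^{-j}\ \ (1\le j\le N),\qquad\sigma=\frac Ln\le\frac{h_N}N.\]
Row $j$ consists of the points $i\sigma e_0+h_jy_0$ with $0\le i<n$. Give each point mass $\varepsilon N\sigma/2$ if $j=0$, and mass $\varepsilon\sigma/2$ if $j\ge1$. The total mass is $m$. The support lies in $B(0,\rho)$ when $N$ is large and $h\le L/4$. Rows $i$ and $j$ are at distance $|h_i-h_j|$.

Let $a$ lie in row $j\ge1$. For $r<(1-1/N)h_j$, the ball $B(a,r)$ meets only row $j$. Thus its beta number vanishes, and (3) holds with $r_a=h_j/4$. For larger radii we have
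\[\nu(B(a,r))\gtrsim\begin{cases}\varepsilon h_j,&(1-1/N)h_j\le r\le(1+N^{-1/2})h_j,\\ \varepsilon N^{1/2}h_j,&(1+N^{-1/2})h_j\le r\le2h_j.\end{cases}\]
The second bound comes from row $0$. These radii contribute $\lesssim N^{-1/2}/\varepsilon$ to $J_{p,s}(\nu,a)$. If instead $a$ lies in row $0$, then the beta number vanishes for $r<h_N$.

Now let $a$ lie in any row $j$, and let $\max\{2h_j,h_N\}\le r\le L$. Then $\nu(B(a,r))\gtrsim\varepsilon Nr$. The ball meets only rows with $h_i\le2r$, and each row $i\ge1$ gives it mass $\lesssim\varepsilon r$. Testing with the line $\rr e_0$ yields
\[\beta_p(\nu,a,r)\lesssim N^{-1/p}\max\{h_i/r:h_i\le2r\}.\]
So these radii contribute at most a constant times
\[\frac{N^{-s/p}}{\varepsilon N}\sum_{i=1}^N\int_{h_i/2}^\infty\Big(\frac{h_i}r\Big)^s\frac{dr}r\lesssim\frac{N^{-s/p}}\varepsilon.\]
The radii $L\le r\le1$ contribute $\lesssim(h/L)^s/m$. Hence (1) holds if $N$ is large and then $h$ is small.

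For (2), put $\bar r=\min\{\max\{r,\sigma\},L\}$. Then $\nu(B(a,3r))\lesssim\varepsilon N\bar r$ and $\nu(B(a,r/2))\gtrsim\varepsilon\bar r$. When $r\ge4h$, the lower bound improves to $\varepsilon N\bar r$. So the ratio in (2) is at most $C_1N$ for all $r$, and at most $C_1$ for $r\ge4h$. Take $h$ so small that $\omega\ge C_1N$ on $(0,4h]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Start with $\mu_0=\delta_0$, $\tau_0=1$ and $\rho_0=1/10$. To obtain $\mu_n$, replace each atom of $\mu_{n-1}$ by a translated block from Lemma \ref{block} of the same mass, with $\varepsilon=2^{-n}$ and $\rho=\rho_{n-1}/2$. Choose $\tau_n\le\tau_{n-1}/2$ so that the atoms of $\mu_n$ are $10\tau_n$-separated. Then choose $\rho_n\le\min\{\rho_{n-1}/2,\tau_n/10\}$ small, as specified below. The measures $\mu_n$ converge weakly to a probability measure $\mu$, which spreads the mass of each atom $a$ of $\mu_n$ over a cluster in $B(a,\rho_n)$.

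Let $x$ lie in the cluster of $a$, let $\nu$ be the block containing $a$, and let $\tau_n\le r\le\tau_{n-1}$. The ball $B(x,2r)$ meets only clusters of atoms of $\nu$. Thus
\[\mu(B(x,2r))\le\nu(B(a,3r)),\qquad\mu(B(x,r))\ge\nu(B(a,r/2)).\]
By Lemma \ref{block}(2), this gives the required doubling bound for all small $r$.

Suppose that $r$ differs by more than $2\rho_n$ from every distance between atoms of $\nu$. Then $B(x,r)$ contains the clusters of the atoms in $B(a,r)$, and it misses the others. In this case the two balls have the same mass, and $\beta_p(\mu,x,r)\le\beta_p(\nu,a,r)+o(1)$ uniformly as $\rho_n\to0$. The remaining radii have total length tending to $0$ with $\rho_n$, and always $\mu(B(x,r))\ge\nu(\{a\})$. By Lemma \ref{block}(1), we can therefore fix $\rho_n$ so small that
\[\int_{\tau_n}^{\tau_{n-1}}\beta_p(\mu,x,r)^s\frac{dr}{\mu(B(x,r))}\le2^{1-n}\quad\text{for all }x\in\spt\mu.\]
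Summing over $n$ gives $J_{p,s}(\mu,\cdot)\le2$ on $\spt\mu$.

If $a$ is light, then $\tau_n\le r_a\le\tau_{n-1}$ and $\mu(B(x,r_a))\le\nu(B(a,2r_a))\le C_12^{-n}r_a$. Under $\mu$, the events that $x$ descends from a light atom at stage $n$ are independent, and each has probability $1/2$. So the lower density of $\mu$ vanishes almost everywhere. By Lemma \ref{dens}, $\mu$ is purely unrectifiable.
\end{proof}

\appendix
\section{Proofs of auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{two}]
Let $d=\|y-y'\|$. If $d\le4\delta$, then $\dist(z,\ell)\le Ld+\delta\le5L\delta$.

Otherwise, choose $q,q'\in\ell'$ within $\delta$ of $y,y'$. Then $\|q-q'\|\ge d/2$, and both points lie within $2\delta$ of $\ell$. Let $w=(1-t)q+tq'$ be a nearest point of $\ell'$ to $z$. Since $\|w-q\|\le2\|z-q\|\le3Ld$, we have $|t|\le6L$. Therefore $\dist(w,\ell)\le2\delta(|1-t|+|t|)\le26L\delta$.
\end{proof}

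\begin{proof}[Proof of Lemma \ref{iso}]
Let $\phi'$ be a norming functional for $e$. One of $\phi$, $\phi'$ and $(\phi+\phi')/2$ is a functional $\psi$ with $\|\psi\|\le1$ and $|\psi(e_0)|,|\psi(e)|\ge1/3$. The maps
\[Tx=x+\frac{\psi(x)}{\psi(e_0)}(e-e_0),\qquad T^{-1}x=x+\frac{\psi(x)}{\psi(e)}(e_0-e)\]
are inverse to each other and have norm at most $7$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{good}]
Suppose instead that, for some $\delta_0>0$, the bound $W\le\delta_0$ everywhere implies $\mathbb P(U>1)\le1/2$. Both functionals are nondecreasing in time, and both are subadditive when a martingale is cut into consecutive portions. Step $k$ increases either one by at most $\|w_k\|$. Moreover, $\|w_k\|\le2W$, and the value of $W$ on any portion is at most twice its value on the whole martingale.

Fix an integer $m$ with $2^{-m}3^s\le1/2$, and fix $\delta>0$ with $6m\delta\le\delta_0$ and $2(m+1)\delta\le1$. Given $f$ and $\lambda>0$, stop $f$ just before the first step $k$ such that $\|w_k\|>2\delta\lambda$ or the value of $W$ through step $k-1$ exceeds $\delta\lambda$. This rule is predictable, so it gives a dyadic martingale $g$. The steps of $g$ have norm at most $2\delta\lambda$. Also $W(g)\le3\delta\lambda$, $U(g)\le U(f)$, and $g=f$ on $\{W(f)\le\delta\lambda\}$.

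Let $\tau_0$ be the first time at which $U(g)$ exceeds $\lambda$. Let $\tau_{i+1}$ be the first time at which $U$ of the portion after $\tau_i$ exceeds $\lambda/m$. Condition on the history up to a finite time $\tau_i$. The remaining portion, multiplied by $m/\lambda$, has $W\le6m\delta\le\delta_0$. So $\tau_{i+1}$ is finite with conditional probability at most $1/2$.

If $\tau_m=\infty$, then $U(g)\le2\lambda+2(m+1)\delta\lambda\le3\lambda$. Hence
\[\mathbb P\big(U(f)>3\lambda,\ W(f)\le\delta\lambda\big)\le2^{-m}\,\mathbb P(U(f)>\lambda).\]
Integrating against $s\lambda^{s-1}d\lambda$ gives $3^{-s}\mathbb EU^s\le2^{-m}\mathbb EU^s+\delta^{-s}\mathbb EW^s$. By the choice of $m$, we obtain $\|U\|_{L^s}\le C\|W\|_{L^s}$, contrary to the hypothesis.
\end{proof}

\end{document}
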